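\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\GK}{\mathbb{K}}
\newcommand{\GKb}{\overline{\mathbb{K}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Discrete excursions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider excursions with steps in a finite set $\cS$, where $\max\cS=a$ and
$\min\cS=-b$. Bousquet-M\'elou proved that those of height at most $k$ are
counted by a ratio of polynomials $F_k/F_{k+1}$, and that
$\sum_k F_kz^k=N(t,z)/D(t,z)$, where $D$ and $N$ have degrees
$\binom{a+b}{a}$ and $\binom{a+b}{a}-a-b$ in $z$. The generating function of
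all excursions is a root of $D$ but not of $N$. The polynomial $D$ is
irreducible for generic weights, and also for $\cS=\{-b,a\}$ with $a$ and $b$
coprime.

We give a short, self-contained proof of the whole theorem. The enumerative
statements are read off Widom's expression of $F_k$ as a sum of $k$th powers,
which we obtain from one row reduction and one Laplace expansion. For
irreducibility, an exchange argument on subsets of roots replaces the
arithmetic of trinomials. It proves more: if $a$ and $b$ are coprime, then $D$
is irreducible whatever the intermediate steps and the weights.
\end{abstract}

\maketitle

\section{Introduction}

Dyck paths of height at most $k$ have length generating function
$F_k/F_{k+1}$, where
\[
F_k=\frac{\la^{k+1}-\mu^{k+1}}{\la-\mu},\qquad
\la=\frac{1+\sqrt{1-4t^2}}{2},\qquad \mu=\frac{1-\sqrt{1-4t^2}}{2}.
\]
Four facts are visible in this classical formula. As $\mu/\la$ vanishes at
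$t=0$, the series that counts all Dyck paths is $E=\lim F_k/F_{k+1}=1/\la$.
The denominator of $\sum_kF_kz^k$ is $(1-\la z)(1-\mu z)$, and so it vanishes
at $z=E$. The numerator has degree $0$ rather than $1$, because the formula
gives $0$ at $k=-1$. Finally, the denominator is irreducible over $\qs(t)$,
because $\la$ and $\mu$ are conjugate.

Bousquet-M\'elou~\cite{bm} extended these facts to excursions with steps in
any finite set $\cS\subset\zs$. If $\max\cS=a$ and $\min\cS=-b$, the
denominator has degree $\binom{a+b}{a}$ and the numerator has degree
$\binom{a+b}{a}-a-b$. The denominator is irreducible for generic weights, and
for $\cS=\{-b,a\}$ with $a$ and $b$ coprime. Her proof uses the kernel method,
Schur functions and, for the last statement, theorems of Schinzel and of Osada
on trinomials with rational coefficients. We show here that the four
observations above can be turned directly into a proof of her theorem. The only
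prerequisites are determinants, formal power series and the first properties of
Galois groups.

\medskip
The enumerative part of the theorem has several other proofs and antecedents.
The product formula for $E$ goes back to~\cite{gessel,bmp}; see
also~\cite{bf}. Bacher~\cite{bacher} obtained the recurrence for the $F_k$, and
both degrees, from a transfer matrix on $a$-subsets and a study of its cycle
configurations. He does not treat irreducibility. The $F_k$ are banded Toeplitz
determinants, and their expression as a sum of $k$th powers is due to
Widom~\cite{widom}; see also~\cite[Ch.~2]{bg}.
Alexandersson~\cite{alexandersson} derived it from the Jacobi--Trudi identity
and a formula for Hall polynomials, and noted that it implies the recurrence.
Alekseyev and Khomovsky~\cite{ak} compare it with several transfer matrices.
We reprove Widom's formula in a few lines, passing through a quotient of two
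determinants of the kind found in~\cite{trench,bm}, and we claim no novelty for
either expression. The idea of explaining the degree of the numerator by
negative values of $k$ comes from~\cite{bm}.

The main simplification concerns irreducibility. In the two-step case, the
proof in~\cite{bm} specializes $t$ and appeals to number theory to show that
the Galois group of the kernel is the full symmetric group. One could instead
study the finite branch points, as in Hilbert's treatment of Morse
polynomials~\cite[\S4.4]{serre}. We do neither. It is enough to know that the
group is transitive on $a$-subsets, and this follows from two cycles that are
visible in the expansions of the roots at $t=0$. Since these cycles depend only
on $a$ and $b$, we obtain irreducibility for \emph{all} weighted step sets with
$a$ and $b$ coprime. We have not seen this stated before. The fact about
permutation groups that we need (Lemma~\ref{lem:exchange}) is not itself new.
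After a check of primitivity, it follows from a theorem of Jordan on groups
containing a cycle~\cite{jordan}, whose history is told in~\cite{jones}.
M\"uller~\cite{mueller} has even classified the primitive groups that contain
an element with two cycles. We use none of these results, and give a direct
proof in two paragraphs.

\medskip
Section~\ref{sec:statements} fixes the notation and states the results. We
count bounded excursions in Section~\ref{sec:bounded} and pass to the limit in
Section~\ref{sec:unbounded}. The fraction $N/D$ is studied in
Section~\ref{sec:fraction}, and irreducibility is proved in
Section~\ref{sec:degree}.

\section{Statement of the results}\label{sec:statements}

Let $\cS\subset\zs$ be finite, with $\max\cS=a\ge1$ and $\min\cS=-b\le-1$. Put
\[
n=a+b,\qquad d=\binom{n}{a}.
\]
Each step $s\in\cS$ has a weight $\om_s$ in a field $\GK$ of characteristic
$0$, with $\om_a\om_{-b}\ne0$. We set $\om_s=0$ for $s\notin\cS$. An
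\emph{excursion} is a sequence $(s_1,\dots,s_\ell)$ of steps with sum $0$ and
non-negative partial sums. Its \emph{height} is the largest partial sum, and
its weight is $t^\ell\om_{s_1}\cdots\om_{s_\ell}$. Let $E\in\GK[[t]]$ be the
total weight of all excursions, and $E^{(k)}$ that of excursions of height at
most $k$.

The \emph{kernel} is the polynomial
\[
K(u)=u^b\bigl(1-tP(u)\bigr),\qquad\text{where}\quad P(u)=\sum_s\om_su^s.
\]
It has degree $n$ in $u$ and leading coefficient $-t\om_a$. Let us recall the
standard construction of its roots (see~\cite{bf}). We work in the field
$\GKb((\tau))$, where $\GKb$ is an algebraic closure of $\GK$ and
$\tau^{ab}=t$. The valuation is normalized by $\val t=1$. Write
$u^bP(u)=\varphi(u)^b$ with $\varphi\in\GKb[[u]]$ and $\varphi(0)\neq0$, and
let $X(x)=\varphi(0)x+\cdots$ be the power series solving $X=x\varphi(X)$. Then
$X(x)$ is a root of $K$ whenever $x^b=t$. The same construction for $P(1/u)$
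gives a series $Y(y)$, of order $1$ in $y$, such that $1/Y(y)$ is a root of $K$
whenever $y^a=t$. We have thus found
\begin{equation}\label{roots}
\begin{array}{lll}
b\text{ \emph{small} roots} & X(\xi\tau^a),\quad \xi^b=1,
 & \text{of valuation } 1/b,\\[2pt]
a\text{ \emph{large} roots} & 1/Y(\eta\tau^b),\quad \eta^a=1,
 & \text{of valuation } -1/a.
\end{array}
\end{equation}
Their leading terms are distinct, so these are all the roots, and they are
simple. We call the small ones $U_1,\dots,U_b$ and the large ones
$U_{b+1},\dots,U_n$.

The letter $I$ always denotes an $a$-subset of $\{1,\dots,n\}$, and
$J=\{b+1,\dots,n\}$ is the subset that indexes the large roots. Define
\[
\gamma=(-1)^{a+1}t\om_a,\qquad U_I=\prod_{i\in I}U_i,\qquad
\la_I=\gamma\,U_I,\qquad
c_I=\prod_{i\in I,\ j\notin I}\frac{U_i}{U_i-U_j}.
\]
The $\la_I$ and the $c_I$ are non-zero. By~\eqref{roots},
\begin{equation}\label{val}
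\val\la_I=\Bigl(\frac1a+\frac1b\Bigr)\,|I\setminus J|,
\end{equation}
which is $0$ for $I=J$ and positive otherwise.

The four propositions below make up the theorem of~\cite{bm}, with the last one
in a stronger form.

\subsection{Unbounded excursions}

Let
\[
D(t,z)=\prod_I(1-\la_Iz).
\]

\begin{Proposition}\label{prop:unbounded}
The generating function of excursions is
\[
E=\frac1{\la_J}=\frac{(-1)^{a+1}}{t\om_a\,U_{b+1}\cdots U_n}
=\frac{(-1)^{b+1}}{t\om_{-b}}\,U_1\cdots U_b.
\]
Moreover, $D(t,z)$ belongs to $\GK[t,z]$, has degree $d$ in $z$, and satisfies
$D(t,E)=0$. In particular, $E$ is algebraic of degree at most $d$ over
$\GK(t)$.
\end{Proposition}

\subsection{Excursions of bounded height}

For $k\ge0$, let
\[
T_k=(\delta_{i,j}-t\om_{j-i})_{0\le i,j<k}\qquad\text{and}\qquad
F_k=\det T_k\in\GK[t],
\]
so that $F_0=1$. For every $k\in\zs$, let $\Delta_k$ be the determinant of the
$n\times n$ matrix $(U_i^m)$ whose columns are indexed by $i=1,\dots,n$ and
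whose rows are indexed by the list of exponents
\begin{equation}\label{exponents}
m=0,1,\dots,b-1,\quad b+k,b+k+1,\dots,n+k-1.
\end{equation}
Thus $\Delta_0$ is a non-zero Vandermonde determinant. For $k\ge0$, the
quotient $\Delta_k/\Delta_0$ is by definition the rectangular Schur function
$s_{k^a}(U_1,\dots,U_n)$.

\begin{Proposition}\label{prop:bounded}
For $k\ge0$, we have $E^{(k)}=F_k/F_{k+1}$ and
\begin{equation}\label{widom}
F_k=\gamma^k\,\frac{\Delta_k}{\Delta_0}=\sum_Ic_I\la_I^k.
\end{equation}
The second equality in~\eqref{widom} holds for all $k\in\zs$.
\end{Proposition}

\begin{Proposition}\label{prop:fraction}
There is a polynomial $N(t,z)\in\GK[t,z]$, of degree exactly $d-n$ in $z$, such
that
\[
\sum_{k\ge0}F_kz^k=\frac{N(t,z)}{D(t,z)}.
\]
It satisfies
\[
N(t,E)=\prod_{I:\ |I\setminus J|\ge2}\bigl(1-U_I/U_J\bigr)\ne0.
\]
\end{Proposition}

Hence the $F_k$ obey a linear recurrence of order $d$ over $\GK[t]$. It is
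valid for $k>d-n$, if terms of negative index are taken to be $0$.

\subsection{Optimality}

\begin{Proposition}\label{prop:degree}
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\cS=\{-b,-b+1,\dots,a\}$, the $\om_s$ are independent
indeterminates, and $\GK=\qs(\om_{-b},\dots,\om_a)$;
\item[(ii)] $a$ and $b$ are coprime.
\end{enumerate}
Then $D(t,z)$ is irreducible. Consequently, $E$ has degree exactly $d$ over
$\GK(t)$, and the fraction $N/D$ is in lowest terms.
\end{Proposition}

In~\cite{bm}, case~(ii) is proved for $\cS=\{-b,a\}$ with unit weights.

\medskip\noindent
{\bf Example.} Let $a=3$ and $b=2$. The excursion series has degree $10$ for
$\cS=\{-2,3\}$, as was shown in~\cite{bm}. By~(ii), the degree remains $10$
when we allow any of the steps $-1,0,1,2$, with any weights.

\section{Enumeration of bounded excursions}\label{sec:bounded}

We prove Proposition~\ref{prop:bounded}. We have $T_{k+1}=1-tA$, where $A$ is
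the weighted adjacency matrix of the levels $0,\dots,k$. Hence $E^{(k)}$ is the
entry $(0,0)$ of $T_{k+1}^{-1}=\sum_\ell t^\ell A^\ell$. Deleting the first row
and column of $T_{k+1}$ leaves $T_k$, so Cramer's rule gives
$E^{(k)}=F_k/F_{k+1}$.

\medskip\noindent
{\bf A row reduction.}
Given $q$ polynomials $p_1,\dots,p_q$ of degree less than $q$ in $u$, write
$[p_1,\dots,p_q]$ for the determinant whose rows list their coefficients in the
basis $1,u,\dots,u^{q-1}$. Let $r_m$ be the remainder of $u^m$ modulo $K$. Then
\begin{align*}
F_k&=[\,1,\dots,u^{b-1},\ K,uK,\dots,u^{k-1}K,\ u^{b+k},\dots,u^{n+k-1}\,]\\
&=(-1)^{ak}\,[\,1,\dots,u^{b-1},\ r_{b+k},\dots,r_{n+k-1},\
   K,uK,\dots,u^{k-1}K\,]\\
&=(-1)^{ak}(-t\om_a)^k\,[\,1,\dots,u^{b-1},\ r_{b+k},\dots,r_{n+k-1}\,].
\end{align*}
The first line holds because the entry $(i,j)$ of $T_k$ is the coefficient of
$u^{b+j}$ in $u^iK$, while each monomial contributes a row of the identity
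matrix. For the second line, reduce the last $a$ rows using the rows $u^iK$,
and move them ahead of these $k$ rows. The matrix is now block triangular: its
first $n$ rows have degree less than $n$, and $u^iK$ has degree $n+i$ and
leading coefficient $-t\om_a$. This gives the third line.

Multiplying the remaining $n\times n$ matrix on the right by the Vandermonde
matrix $(U_i^m)_{0\le m<n,\,1\le i\le n}$ evaluates its rows at
$U_1,\dots,U_n$. Since $r_m(U_i)=U_i^m$, we obtain
$F_k\Delta_0=\gamma^k\Delta_k$.

\medskip\noindent
{\bf A Laplace expansion.}
Let $k\in\zs$, and expand $\Delta_k$ along its last $a$ rows. Denote by $V_I$
and $V_{I^c}$ the Vandermonde determinants of the roots indexed by $I$ and by
its complement $I^c$. Let $\varepsilon_I$ be the sign of the permutation that
lists $I^c$ and then $I$, both in increasing order. Then
\[
\Delta_k=\sum_I\varepsilon_I\,V_{I^c}V_I\,U_I^{\,b+k},
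\qquad\text{while}\qquad
\Delta_0=\varepsilon_I\,V_{I^c}V_I\prod_{i\in I,\ j\notin I}(U_i-U_j)
\]
for each $I$, by Vandermonde's product formula. Dividing gives
$\Delta_k/\Delta_0=\sum_Ic_IU_I^k$, which completes the proof. \qed

\section{Enumeration of unbounded excursions}\label{sec:unbounded}

We prove Proposition~\ref{prop:unbounded}, taking limits in the $t$-adic sense.
An excursion of length $\ell$ has height at most $a\ell$, so $E^{(k)}\to E$.
By~\eqref{val} and~\eqref{widom}, we have $F_k/\la_J^k\to c_J\ne0$. Therefore
\[
E=\lim_{k\to\infty}\frac{F_k}{F_{k+1}}=\frac1{\la_J},
\]
and $D(t,E)=0$. The expression of $E$ in terms of the small roots follows from
$U_1\cdots U_n=(-1)^n\om_{-b}/\om_a$.

The coefficients of $D$, as a polynomial in $z$, are symmetric in the roots of
the monic polynomial $-K(u)/(t\om_a)$, so they lie in $\GK[t,1/t]$.
By~\eqref{val} they have non-negative valuation, so they lie in $\GK[t]$.
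Finally, $D$ has degree $d$ because no $\la_I$ vanishes. \qed

\section{The generating function of the polynomials $F_k$}\label{sec:fraction}

We prove Proposition~\ref{prop:fraction}. By~\eqref{widom},
\begin{equation}\label{partial}
\sum_{k\ge0}F_kz^k=\sum_I\frac{c_I}{1-\la_Iz}=\frac{N(t,z)}{D(t,z)},
\end{equation}
where $N$ is a polynomial in $z$. Its coefficients lie in $\GK[t]$, since
$N=D\sum_kF_kz^k$. Expanding the middle sum in powers of $1/z$ instead, we find
\[
\frac{N}{D}=-\sum_{k<0}z^k\sum_Ic_I\la_I^k
=-\sum_{k<0}\gamma^k\,\frac{\Delta_k}{\Delta_0}\,z^k.
\]
For $-n<k<0$, the list~\eqref{exponents} contains a repetition, so
$\Delta_k=0$. For $k=-n$, it consists of the $n$ consecutive integers from $-a$
to $b-1$, so $\Delta_{-n}=\pm(U_1\cdots U_n)^{-a}\Delta_0\ne0$. The expansion
thus starts at $z^{-n}$, and $N$ has degree $d-n$.

Now multiply~\eqref{partial} by $D$ and set $z=E=1/\la_J$. Only the term $I=J$
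survives:
\[
N(t,E)=c_J\prod_{I\ne J}\bigl(1-U_I/U_J\bigr).
\]
No factor vanishes, by~\eqref{val}. The factors with $|I\setminus J|=1$ are the
terms $1-U_j/U_i$ with $i\in J$ and $j\notin J$, and their product is
$1/c_J$. \qed

\medskip\noindent
{\bf Remark.} The Laplace expansion and the above computation remain valid when
the $U_i$ are independent indeterminates and $\gamma$ is replaced by $1$. They
then give the symmetric function version of the result,
\cite[Prop.~4]{bm}. That is, for $1\le a<n$, the series
$\prod_I(1-zU_I)\sum_{k\ge0}s_{k^a}z^k$ is a polynomial of degree $d-n$ in $z$,
and its value at $z=1/U_J$ is $\prod_{|I\setminus J|\ge2}(1-U_I/U_J)$ for every
$a$-subset $J$.

\section{The degree of the excursion generating function}\label{sec:degree}

We begin with the exchange argument. Its device, comparing two translates of a
set that overlap as much as possible, is classical in the study of Jordan
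groups.

\begin{Lemma}\label{lem:exchange}
Let $G$ be a transitive group of permutations of a disjoint union $A\cup B$,
where $|A|=a$ and $|B|=b$ are positive and coprime. Assume that $G$ contains an
$a$-cycle $\alpha$ on $A$ that fixes $B$ pointwise, and a $b$-cycle $\beta$ on
$B$ that fixes $A$ pointwise. Then $G$ is transitive on the $a$-subsets of
$A\cup B$.
\end{Lemma}

\begin{proof}
Define the distance between two $a$-subsets $C$ and $C'$ to be
$|C\setminus C'|$. It is invariant under $G$. Let $\cO$ be the orbit of the set
$A$, which has at least two members since $G$ is transitive. Let $m$ be the
least distance between distinct members of $\cO$. By invariance, some
$C\in\cO$ is at distance $m$ from $A$, say
\[
C=(A\setminus A_0)\cup B_0,\qquad A_0\subset A,\quad B_0\subset B,\quad
|A_0|=|B_0|=m.
\]
The set $\alpha^iC\in\cO$ is at distance $|\alpha^iA_0\setminus A_0|\le m$ from
$C$. By minimality, this distance is $0$ or $m$, so $\alpha^iA_0$ is either
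equal to $A_0$ or disjoint from it. The sets $\alpha^iA_0$ therefore form a
partition of $A$, and $m$ divides $a$. Using $\beta$ and $B_0$ in the same way,
we see that $m$ divides $b$. Hence $m=1$.

The sets $\alpha^i\beta^jC$ now exhaust the $a$-subsets at distance $1$ from
$A$. By invariance, $\cO$ contains every $a$-subset at distance $1$ from one of
its members. Since any $a$-subset can be reached from $A$ by exchanging one
element at a time, $\cO$ contains them all.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Let $G$ be the Galois group of $K(u)$ over $\GK(t)$, acting on the indices of
the roots. We first show that $G$ is transitive on $a$-subsets.

In case~(i), the field $\GK(t)$ has transcendence degree $n$ over
$\qs(t,\om_a)$, and is generated over it by the $n$ non-leading coefficients of
$-K(u)/(t\om_a)$. This is thus the general monic polynomial of degree $n$ over
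$\qs(t,\om_a)$. Its roots are algebraically independent over that field, and
$G$ is the full symmetric group.

In case~(ii), observe that $K(u)$ has degree $1$ in $t$, with coefficients
$u^b$ and $-u^bP(u)$, which are coprime because $\om_{-b}\neq 0$. By Gauss's
lemma, $K(u)$ is irreducible over $\GK(t)$, so $G$ is transitive. Let $\zeta$
be a primitive $a$th root of unity. The automorphism $\tau\mapsto\zeta\tau$ of
$\GKb((\tau))$ fixes $\GK(t)$, and hence induces an element of $G$. It fixes
$\tau^a$, and multiplies $\tau^b$ by $\zeta^b$, which is again a primitive
$a$th root of unity. By~\eqref{roots}, it fixes each small root and acts on the
large roots as an $a$-cycle. Likewise, a primitive $b$th root of unity gives an
element of $G$ that fixes each large root and acts on the small roots as a
$b$-cycle. Lemma~\ref{lem:exchange} applies.

In both cases, the $\la_I$ are therefore conjugates of $\la_J$. They are also
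distinct. Indeed, suppose $\la_I=\la_{I'}$, and choose $g\in G$ with $g(I)=J$.
Then $\la_J=\la_{g(I')}$, so $g(I')=J$ by~\eqref{val}, and $I'=I$. Thus
$E=1/\la_J$ has $d$ distinct conjugates, and $D$ is irreducible over $\GK(t)$.
As $D(t,0)=1$, it is also irreducible in $\GK[t,z]$. It cannot divide $N$,
which is non-zero and has smaller degree in $z$.
\end{proof}

\section{Concluding remarks and questions}

\subsection{The coprimality condition}
No weaker condition on $a$ and $b$ alone can guarantee that $D$ is irreducible.
If $h=\gcd(a,b)>1$ and $\cS=\{-b,a\}$, then dividing both steps by $h$ leaves
$E$ unchanged, so its degree is at most $\binom{n/h}{a/h}<d$. Hence $D$ is
irreducible for all weighted step sets with extreme steps $a$ and $-b$ if and
only if $a$ and $b$ are coprime. In that case it is absolutely irreducible,
since Proposition~\ref{prop:degree}(ii) may be applied with $\GKb$ in place of
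$\GK$.

\subsection{Symmetric step sets}
When $\om_s=\om_{-s}$ for all $s$, the degree of $E$ is at most
$2^a$~\cite{bm}. Here $a=b$, so Lemma~\ref{lem:exchange} does not apply unless
$a=1$. The expansions at $t=0$ still provide a product of two disjoint
$a$-cycles in the Galois group, but they do not provide each cycle separately.
Is there an equally elementary argument that decides when the bound $2^a$ is
attained?

\end{document}
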